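\documentclass[reqno, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper, hmargin=3cm, vmargin=3cm]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand\sphere[1]{\mathbb{S}^{#1}}
\newcommand{\contoc}{\textup{Cont}_{0}}
\newcommand{\id}{\textup{id}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator\crit{Crit}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\nul{nul}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{Translated points on unit tangent bundles of Zoll spheres}
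\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We study Sandon's conjecture on the number of translated points for the
    unit tangent bundle of a Zoll sphere of dimension at least three.
    For lifts of diffeomorphisms isotopic to the identity, we prove the
    conjecture for every Zoll metric, with no assumption of non-degeneracy or
    of closeness to the identity: there are at least four translated points.
    For arbitrary contactomorphisms isotopic to the identity, the conjecture is
    false. There are always two translated points, and for the round metric
    there can be exactly two.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the least number of translated points on the unit
tangent bundle of a sphere whose geodesics are all closed.
Let $(V,\alpha)$ be a closed manifold with a contact form, let $(\phi_t)$ be its
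Reeb flow, and let $\contoc(V)$ be the identity component of its group of
contactomorphisms.
One calls $p\in V$ a translated point of $\varphi\in\contoc(V)$ with time-shift
$t\in\R$ when $\varphi(p)=\phi_t(p)$ and $(\varphi^*\alpha)_p=\alpha_p$.
Close to the identity, the translated points with small time-shift are the
critical points of a function on $V$.
This led Sandon \cite{San13} to the following analogue of the Arnol'd conjecture.

\begin{question}\label{q:sandon}
    Is the number of translated points of every $\varphi\in\contoc(V)$ at least
    $\crit(V)$, the least number of critical points of a smooth function on $V$?
\end{question}

The answer is yes for the standard forms on real projective spaces \cite{San13}
and on lens spaces \cite{AllLens}.
It is no for standard spheres of dimension at least five, where Cant found
contactomorphisms with no translated point at all \cite{Can}.
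Hedicke and Shelukhin gave more examples of this kind in their study of
non-orderable contact manifolds \cite{HS}.

Now let $V=SM$ be the unit tangent bundle of a closed Riemannian manifold, so
that $(\phi_t)$ is the geodesic flow.
Here Rabinowitz Floer homology produces translated points \cite{AM13}, and the
issue is their number.
Suppose that $M$ is Zoll of length $\ell$, that is, every orbit of $(\phi_t)$ has
least period $\ell$.
Allais \cite{All22} proposed that Question~\ref{q:sandon} has a positive answer
in this case.
He tested this on the lifts
\begin{equation*}
    \tilde f(x,v):=\left(f(x),\frac{\ud f_x^{-T}v}{\|\ud f_x^{-T}v\|}\right)
\end{equation*}
of diffeomorphisms $f$ of $M$ homotopic to the identity; the translated points of
$\tilde f$ are also called translated points of $f$.
He bounded their number from below by the sum of the Betti numbers of $SM$ when
they are non-degenerate.
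Without non-degeneracy he obtained a cup-length bound, but only when $f$ is
joined to the identity by a homotopy whose tracks have energy less than
$(\ell/2)^2$.
For general contactomorphisms of Zoll contact manifolds, Gironella and Zhang
recently obtained lower bounds under monotonicity and index assumptions, again in
the non-degenerate case \cite{GZ26}.

We treat the degenerate case for spheres, where Zoll metrics exist in
infinite-dimensional families \cite{Bes78}.
By a Zoll sphere we mean $\sphere{n}$ with any Zoll metric.
One has
\begin{equation*}
    3\leq\crit(S\sphere{n})\leq 4 .
\end{equation*}
Indeed, the mod $2$ cup-length of $S\sphere n$ is at least $2$, and the function
$(x,v)\mapsto 2x_0+v_1$ on orthonormal pairs in $\R^{n+1}$ has four critical points.
Our first result proves the conjecture for lifts.

\begin{thm}\label{thm:diffeo}
    Let $M$ be a Zoll sphere of dimension $n\geq 3$.
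    Every diffeomorphism of $M$ isotopic to the identity has at least four
    translated points. In particular, it has at least $\crit(SM)$ of them.
\end{thm}

The number four is attained on the round sphere (Section~\ref{se:displacement}).
One could take Theorem~\ref{thm:diffeo} as evidence for the general conjecture.
Our second result shows that it reflects a special feature of lifts.

\begin{thm}\label{thm:contact}
    Let $M$ be a Zoll sphere of dimension $n\geq 3$.
    \begin{enumerate}
        \item Every $\varphi\in\contoc(SM)$ has at least two translated points.
        \item If $M$ is round, some $\varphi\in\contoc(SM)$ has exactly two
            translated points.
    \end{enumerate}
\end{thm}

So Question~\ref{q:sandon} has a negative answer for the unit tangent bundle of
every round sphere of dimension $n\geq 3$, even with $\crit(V)$ replaced by the
mod $2$ cup-length bound.
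The restriction on $n$ is needed: $S\sphere{2}$ is the standard $\RP^3$, where
Sandon's theorem gives four translated points.

Statement (2) depends only on the contact form up to diffeomorphism and scaling.
By Moser's argument, it therefore holds for the metrics joined to the round one by
a smooth path of Zoll metrics of fixed length.
It also holds for every Zoll metric on $\sphere{3}$, because Ono showed that the
symplectic manifold of geodesics is then the standard one \cite{Ono02}.
We do not know whether it holds for every Zoll metric when $n\geq4$, and we do not
treat projective spaces here.

The lower bounds rest on Grove's space of twisted loops \cite{Gro73}, as in
\cite{All22}.
To reach general contactomorphisms, we close up paths by chains of small wave
fronts; this is an elementary version of the kernels of \cite{GKS12}.
The idea of shifting min-max values by $\ell$ with the Chas-Sullivan product
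\cite{CS99,GH09} is taken from \cite{All22}.
The new point is that several such inequalities are strict.
The decisive one for Theorem~\ref{thm:diffeo} comes from carrying a closed
geodesic once around a twisted loop, which requires the whole path of Zoll metrics
defined by an isotopy.
It is a twisted form of the loop bracket, whose use for bounding spectral
invariants is due to Shelukhin \cite{She22}.

The example starts from a parabolic Möbius map, whose translated points fill parts
of two fibers of $SM$.
We merge each part into a single point, in the spirit of Takens \cite{Tak68}.
At one of the fibers we first localize on the fixed set of an involution, a device
used in the recent counterexample to the degenerate Arnol'd conjecture on the
quadric threefold \cite{OAI26}.

\subsection*{Organization of the paper}
Section~\ref{se:variational} sets up the variational principle.
Section~\ref{se:zoll} compares min-max values on a Zoll sphere and deduces the two
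lower bounds.
Section~\ref{se:example}, which is independent of the previous two, constructs the
example.

\section{The variational principle}
\label{se:variational}

In this section $M$ is a closed Zoll manifold of length $\ell$, with distance $d$.
We identify $TM$ with $T^*M$.
A contactomorphism $\kappa$ of $SM$ with $\kappa^*\alpha=e^g\alpha$ has a
homogeneous symplectic lift to $T^*M\setminus 0$, given by
$\hat\kappa(rp)=re^{-g(p)}\kappa(p)$ for $r>0$ and $p\in SM$.
Thus $p$ is a translated point of $\varphi$ with time-shift $t$ exactly when
$\hat\varphi(p)=\hat\phi_t(p)$.
The time-shifts of one translated point form one class in $\R/\ell\Z$.
The lift of $\tilde f$ is $\hat f=\ud f^{-T}$.

We write $H^*$ for sheaf (or \v{C}ech) cohomology of metrizable spaces, with
coefficients in $\F=\Z/2\Z$.
For manifolds and their spaces of continuous paths it is singular cohomology.
We use two standard facts freely.
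A class that vanishes on a closed set vanishes on a neighborhood of it.
If two classes vanish on two closed sets, their product vanishes on the union.

\subsection{Spaces of twisted loops}

Let $P$ be the space of continuous paths $[0,1]\to M$ with the uniform topology.
Let $\Lambda\subset P$ be the space of loops and $\Omega_{x,y}\subset P$ the space
of paths from $x$ to $y$.
A superscript $t\geq0$, as in $P^t$, selects the $t$-Lipschitz paths; these
subsets are compact.
Concatenation is denoted by $*$.

Let $K=\{h\leq 0\}\subset M\times M$ be a domain with $\ud h\neq0$ along
$\partial K$.
We say that $K$ \emph{generates} a contactomorphism $\kappa$ if the positive
multiples of the covectors $\ud h(x,y)$, $(x,y)\in\partial K$, are exactly the
pairs $(-\xi,\hat\kappa(\xi))$ with $\xi\in T^*M\setminus0$.
By the first variation formula, $\{d^2\leq\rho^2\}$ generates $\phi_\rho$ when
$\rho>0$ is less than the injectivity radius.

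\begin{lem}\label{lem:steps}
    Let $\varphi\in\contoc(SM)$.
    One can write $\varphi^{-1}=\kappa_N\circ\cdots\circ\kappa_1$, where each
    $\kappa_i$ is generated by a domain $K_i$ with the following properties:
    it contains the diagonal, $d$ is less than the injectivity radius on it, and
    the first projection $K_i\to M$ is a disc bundle.
\end{lem}

\begin{proof}
    Fix $\rho=\ell/N_0$ below the injectivity radius, with $N_0$ an integer.
    For any $\kappa$, the pairs $(-\xi,\hat\kappa(\xi))$ define a Legendrian
    embedding of $SM$ in the cosphere bundle of $M\times M$.
    For $\kappa=\phi_\rho$ it projects diffeomorphically onto $\{d=\rho\}$.
    If $\kappa$ is $C^\infty$-close to $\phi_\rho$, it projects diffeomorphically
    onto a nearby hypersurface, of which it is then the outward conormal.
    The domain bounded by this hypersurface has the stated properties.

    Write $\varphi^{-1}=\psi_N\circ\cdots\circ\psi_1$ with each $\psi_i$ close to
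    the identity and $N$ a multiple of $N_0$.
    Put $\kappa_i:=\phi_{i\rho}\circ\psi_i\circ\phi_{-(i-1)\rho}$.
    There are only $N_0$ distinct maps $\phi_{i\rho}$, so each $\kappa_i$ is close
    to $\phi_\rho$.
    The product of the $\kappa_i$ is $\phi_{N\rho}\circ\varphi^{-1}=\varphi^{-1}$.
\end{proof}

We attach to $\varphi$ a compact set $Z\subset P$ in one of two ways.
\begin{itemize}
    \item \emph{General case.} $Z$ consists of the broken geodesics with vertices
        $y_0,\ldots,y_N$ at the times $i/N$, where $(y_{i-1},y_i)\in K_i$.
    \item \emph{Case of a lift.} If $\varphi=\tilde f$ and $(f_s)$ is an isotopy
        from $f_0=\id$ to $f_1=f$, then $Z$ consists of the paths
        $s\mapsto f_s^{-1}(y)$, $y\in M$.
\end{itemize}
In both cases $Z$ is finite-dimensional and homotopy equivalent to $M$, its paths
are uniformly Lipschitz, and the map $\zeta\mapsto\zeta(1)$ has a section.
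Set
\begin{equation*}
    X:=\{(\gamma,\zeta)\in P\times Z\ |\ \gamma(1)=\zeta(0),\ \zeta(1)=\gamma(0)\},
\end{equation*}
and let $X^t\subset X$ be the compact subset where $\gamma\in P^t$.
In the case of a lift, $X$ is the space of paths with $\gamma(1)=f(\gamma(0))$.

A translated point $p$ with time-shift $t>0$ defines a point of $X^t$.
Its path $\gamma$ is the geodesic with initial velocity $tp$, and in the general
case $y_i$ is the base point of $\kappa_i\circ\cdots\circ\kappa_1\circ\phi_t(p)$.
We call these the \emph{critical points of $X^t$}.

\subsection{Deformations}

Let $h_1,\ldots,h_m$ be smooth functions on a manifold and let
$W=\{h_1\leq0,\ldots,h_m\leq0\}$.
Call $w\in W$ \emph{stuck} if there are $\lambda_i\geq0$, not all zero, such that
$\lambda_ih_i(w)=0$ for all $i$ and $\sum_i\lambda_i\,\ud h_i(w)=0$.

\begin{lem}\label{lem:stuck}
    A compact set $C\subset W$ without stuck points can be deformed within $W$
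    into $\{h_1<0,\ldots,h_m<0\}$.
    The same holds fiberwise in a bundle over the circle, when the $h_i$ vary
    continuously in the $C^1$-topology and are defined up to permutation.
\end{lem}

\begin{proof}
    At $w\in C$, the convex hull of the $\ud h_i(w)$ with $h_i(w)=0$ misses the
    origin, so these covectors are all negative on some vector.
    A partition of unity gives a (fiberwise) vector field with this property at
    every point of $C$.
    Follow its flow for a short time.
\end{proof}

\begin{prop}\label{prop:deformation}
    Let $t>0$ and let $C\subset X^t$ be a compact set containing no critical point
    of $X^t$.
    Then $C$ can be deformed within $X^t$ into $X^{t'}$ for some $t'<t$.
\end{prop}

\begin{proof}
    Choose $m$ such that $t/m$ is less than the injectivity radius.
    For $r\in[0,1]$, replace $\gamma$ on each interval $[i/m,(i+r)/m]$ by the
    minimizing geodesic.
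    This retracts $X^t$ onto the set $W$ where $\gamma$ is a broken geodesic with
    $m$ sides.
    A path that retracts to a geodesic of length $t$ is that geodesic, so the
    image of $C$ still contains no critical point.

    The set $W$ is a space of cyclic sequences of vertices, with one inequality
    $h_i\leq0$ for each pair of consecutive vertices.
    The first $m$ domains generate $\phi_{t/m}$.
    In the general case the others are the $K_i$; in the case of a lift, the last
    vertex of $\gamma$ is instead the image under $f$ of the first.
    At a stuck point, write $\lambda_i\,\ud h_i=(-\xi_i,\xi_i')$.
    Either $\xi_i=\xi'_i=0$, or both are non-zero and $\xi_i'$ is the image of
    $\xi_i$ under the lift of the generated contactomorphism.
    The equation $\sum\lambda_i\,\ud h_i=0$ reads $\xi_i'=\xi_{i+1}$ cyclically,
    the last relation being $\xi'_m=\hat f(\xi_1)$ for a lift.
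    Hence no $\xi_i$ vanishes, and $\hat\phi_t(\xi_1)=\hat\varphi(\xi_1)$.
    So every stuck point is critical.
    Lemma~\ref{lem:stuck} makes all the inequalities strict on $C$, and
    compactness provides $t'$.
\end{proof}

We shall also use classical Morse theory for the energy
$E(\gamma)=\int_0^1\|\dot\gamma\|^2$.
For paths with fixed ends, or with $\gamma(1)=f(\gamma(0))$, the set of
$t$-Lipschitz paths is homotopy equivalent to $\{E\leq t^2\}$, compatibly with the
inclusions into the space of continuous paths.
To see this, retract both onto broken geodesics \cite[\S16]{Mil63} and slide the
vertices along the path until they are equally spaced.

\subsection{Min-max values}

We regard the classes of $H^*(\Lambda)$ as classes on $X$ through the map
$(\gamma,\zeta)\mapsto\zeta*\gamma$.
For $\omega\in H^*(\Lambda)\setminus0$, put
\begin{equation*}
    c(\omega):=\inf\{t\geq0\ |\ \omega|_{X^t}\neq0\}.
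\end{equation*}
This number is finite.
Indeed, $\omega$ is non-zero on some $\Lambda^t$.
Send $\beta\in\Lambda^t$ to $(\beta*\bar\zeta,\zeta)$, where $\zeta\in Z$ is the
path ending at $\beta(0)$ given by the section and $\bar\zeta$ is its reverse.
This factors the inclusion $\Lambda^t\to\Lambda$ through some $X^{t'}$, up to
homotopy.
Moreover $\omega$ is non-zero on $X^{c(\omega)}$, because every neighborhood of
this set contains $X^t$ for some $t>c(\omega)$.
Proposition~\ref{prop:deformation} now gives the following.

\begin{cor}\label{cor:minmax}
    If $0<t\leq c(\omega)$, then $\omega$ vanishes on every compact subset of $X^t$
    containing no critical point.
    In particular, if $c(\omega)>0$, it is a time-shift of a translated point of
    $\varphi$.
\end{cor}

\section{The case of Zoll spheres}
\label{se:zoll}

From now on $M$ is a Zoll sphere of length $\ell$ and dimension $n\geq3$, and we
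set $q:=n-1\geq2$.

\subsection{The loop space}

By the Bott-Samelson theorem (see \cite[Chapter~7]{Bes78} and \cite[\S13]{GH09}),
a unit speed geodesic has $q$ conjugate points in $(0,\ell)$, counted with
multiplicity.
The time $\ell$ is conjugate with multiplicity $q$, and the pattern is
$\ell$-periodic.
With fixed ends, a geodesic of length $j\ell>0$ therefore has index $(2j-1)q$ and
nullity $q$.
One whose length lies in $(j\ell,(j+1)\ell)$ satisfies
\begin{equation}\label{eq:index}
    \ind\geq 2jq,\qquad \ind+\nul\leq(2j+1)q .
\end{equation}

Write $\Omega=\Omega_{x,x}$.
Its Pontryagin ring is $H_*(\Omega)=\F[u]$ with $\deg u=q$.
Mod $2$, the spectral sequence of $\Omega\to\Lambda\to M$ collapses \cite{Zil77}.
Let $\mu\in H^n(\Lambda)$ be the pull-back of the generator of $H^n(M)$.
Then $H^*(\Lambda)$ has a basis
\begin{equation*}
    A_k\in H^{kq}(\Lambda),\qquad B_k:=\mu\smile A_k\in H^{(k+1)q+1}(\Lambda),
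    \qquad k\geq0,
\end{equation*}
with $\langle A_k,u^k\rangle=1$.
These degrees are pairwise distinct because $q\geq2$.
In particular, a class whose degree is a multiple of $q$ is determined by its
restriction to $\Omega$.
The class $A_1|_\Omega$ is the cohomology suspension of the generator of $H^n(M)$.
Since $u$ is primitive,
\begin{equation}\label{eq:cap}
    u\frown A_1=1,\qquad u^2\frown A_1=2u=0 .
\end{equation}

The next lemma describes the Bott-Samelson cycle.
We give a proof because the geodesics are not assumed to be simple.

\begin{lem}\label{lem:BS}
    \begin{enumerate}
        \item The restriction $H^i(\Omega_{x,y})\to H^i(\Omega^\ell_{x,y})$ is an
            isomorphism for $i\leq q$ if $x\neq y$, and for $i\leq2q$ if $x=y$.
            For larger $i$, $H^i(\Omega^\ell_{x,y})=0$.
        \item There are a bundle $\cT\to M$ whose fibers are closed
            $2q$-manifolds, a map $\cT\to\Lambda^\ell$, $w\mapsto\beta_w$, over
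            $M$, and a class $\eta\in H^q(\cT)$ with the following properties.
            The classes $[\cT_x]$ and $[\cT_x]\frown\eta$ are sent to $u^2$ and $u$.
            Each closed geodesic of length $\ell$ equals $\beta_w$ for exactly
            one $w$.
    \end{enumerate}
\end{lem}

\begin{proof}
    If $x\neq y$, no geodesic from $x$ to $y$ has length $\ell$.
    By (\ref{eq:index}), $\Omega_{x,y}^\ell$ has the homotopy type of a complex of
    dimension at most $q$, and $\Omega_{x,y}$ is obtained from it by attaching
    cells of dimension at least $2q\geq q+2$.
    This proves (1) for $x\neq y$.

    For the rest we work with closed broken geodesics having a large fixed number
    of sides.
    Let $L_\pm:=\{E\leq(\ell\pm\varepsilon)^2\}$ with $\varepsilon>0$ small.
    A geodesic loop of length $\ell\pm\delta$, $0<\delta\leq\varepsilon$, would
    give one of length $\delta$, so there is none.
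    Hence the base point maps $L_\pm\to M$ are submersions on the boundary too,
    and so are fiber bundles.
    No non-constant closed geodesic is shorter than $\ell$, so $L_-$ retracts onto
    the constant loops, and its fibers are contractible.
    Closed geodesics longer than $\ell$ have index at least $3q$, so
    $L_+\to\Lambda$ is $(3q-1)$-connected.
    The same is then true of the induced map of fibers.
    On each fiber, the level $\ell^2$ carries the Morse-Bott critical manifold
    $S_xM$, of index $q$.
    The negative spaces form a vector bundle $\mathcal N\to SM$ of rank $q$.
    Thus $\Omega^\ell_{x,x}$ has the cohomology of the Thom space of
    $\mathcal N|_{S_xM}$, with one class in each of the degrees $0$, $q$, $2q$.
    As $2q\leq3q-2$, statement (1) follows.

    Map a small disc bundle of $\mathcal N$ to based loops so that the zero section
    gives the closed geodesics and $E<\ell^2$ elsewhere.
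    For small $\varepsilon$ its boundary lands in $L_-$, where it is fiberwise
    homotopic to the constant loops.
    This extends the map to the sphere bundle $\cT:=S(\mathcal N\oplus\R)$.
    Reparametrize all loops by constant speed.
    The fiber $\cT_x$ represents the top class of the Thom space, and a fiber of
    $\cT\to SM$ represents its class of degree $q$.
    By (1), these classes are $u^2$ and $u$.
    Finally, $\chi(M)$ is even, so some class in $H^q(SM)$ is non-zero on the
    fibers $S_xM$; let $\eta$ be its pull-back to $\cT$.
\end{proof}

For any pull-back of the bundle $\cT$, we write $p$ for the projection and $p_!$
for integration along the fibers.
Let $j:\Lambda\times_M\cT\to\Lambda$ be the map $(\gamma,w)\mapsto\gamma*\beta_w$.
Then
\begin{equation}\label{eq:products}
    p_!\,j^*A_{k+2}=A_k,\qquad p_!(\eta\smile j^*A_{k+1})=A_k,
\end{equation}
as one sees by evaluating on $u^k$.
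Multiplying by $\mu$ gives the same formulas for the classes $B_k$.
These are the duals of two Chas-Sullivan products.

\subsection{Periodicity and strict inequalities}

Fix $\varphi$ and $X$ as in Section~\ref{se:variational}.
Let $g'$ be a second Zoll metric of length $\ell$ on $M$, possibly the given one,
and let $\cT'$ be a bundle given by Lemma~\ref{lem:BS} for $g'$.
Let $Y^t$ be the space of triples $(\gamma,\beta,\zeta)\in P^t\times P\times Z$
such that $\beta$ is $\ell$-Lipschitz for $g'$ and $\gamma*\beta*\zeta$ is a loop.
Define $j:X^t\times_M\cT'\to Y^t$ by
$j(\gamma,\zeta,w)=(\gamma,\beta_w,\zeta)$, where $w$ lies over $\gamma(1)$.

\begin{prop}\label{prop:periodicity}
    The map $p_!\,j^*:H^{i+2q}(Y^t)\to H^i(X^t)$ is an isomorphism for $i\geq2$.
\end{prop}

\begin{proof}
    Let $Q:=\{(\gamma,\zeta)\in P^t\times Z\ |\ \zeta(1)=\gamma(0)\}$.
    Shrinking $\gamma$ shows that $Q\simeq Z\simeq M$, and $X^t$ is closed in $Q$.
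    The map $\pi:Y^t\to Q$ forgetting $\beta$ is proper.
    It is the pull-back of the family of spaces $\Omega^\ell_{x,y}$ over
    $M\times M$ for the metric $g'$, and $X^t$ is the preimage of the diagonal.
    By Lemma~\ref{lem:BS}(1) and proper base change, $R^i\pi_*\F$ vanishes unless
    $i\in\{0,q,2q\}$.
    For $i=0,q$ it is isomorphic, by restriction, to the local system coming from
    the path fibration.
    This local system has rank one over $\F$, so it is constant.

    The operation $p_!\,j^*$ defines a morphism $R\pi_*\F\to\F_{X^t}[-2q]$ in the
    derived category of sheaves on $Q$.
    By Lemma~\ref{lem:BS}, it is an isomorphism on stalks in degree $2q$.
    Its homotopy fiber thus has only two non-zero cohomology sheaves, which are
    constant and sit in degrees $0$ and $q$.
    The hypercohomology of this fiber vanishes in degrees above $n+q=2q+1$, and
    the long exact sequence gives the claim.
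\end{proof}

Put $a_k:=c(A_k)$ and $b_k:=c(B_k)$.
Since $X^0$ is finite-dimensional, these numbers are positive for large $k$, and
so they are time-shifts.
When $g'$ is the given metric, traversing $\gamma$ and $\beta$ in times
proportional to $t$ and $\ell$ identifies $Y^t$ with $X^{t+\ell}$.
Proposition~\ref{prop:periodicity} and (\ref{eq:products}) then give
\begin{equation}\label{eq:period}
    a_{k+2}=a_k+\ell\qquad\text{for large }k.
\end{equation}

\begin{prop}\label{prop:strict}
    Suppose that $\varphi$ has finitely many translated points.
    For large $k$,
    \begin{equation*}
        a_k<b_k\qquad\text{and}\qquad a_k<a_{k+1}<a_k+\ell .
    \end{equation*}
\end{prop}

\begin{proof}
    Let $t:=a_k$.
    The class $\mu$ vanishes near the finitely many critical points of $X^t$.
    By Corollary~\ref{cor:minmax}, $A_k$ vanishes outside any open neighborhood of
    them.
    So $B_k$ vanishes on $X^t$, which means that $b_k>t$.

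    Suppose that $a_{k+1}\geq t+\ell$, and consider
    $j:X^t\times_M\cT\to X^{t+\ell}$.
    By Lemma~\ref{lem:BS}(2), the preimage of the critical set is finite.
    The class $\eta$ vanishes near this preimage, and $j^*A_{k+1}$ vanishes outside
    any open neighborhood of it.
    Hence $\eta\smile j^*A_{k+1}=0$.
    By (\ref{eq:products}), $A_k$ then vanishes on $X^t$, which is false.
    Thus $a_{k+1}<a_k+\ell$.
    Applying this to $k+1$ and using (\ref{eq:period}), we get
    $a_k+\ell=a_{k+2}<a_{k+1}+\ell$.
\end{proof}

\subsection{Carrying a closed geodesic around a twisted loop}

\begin{prop}\label{prop:bracket}
    In the case of a lift $\tilde f$ with finitely many translated points,
    $b_k<a_k+\ell$ for large $k$.
\end{prop}

\begin{proof}
    Recall that $X=\{\gamma\in P\ |\ \gamma(1)=f(\gamma(0))\}$.
    Let $\Gamma$ be the circle $[-1,1]/(1\sim-1)$ and let $\sigma$ be the generator
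    of $H^1(\Gamma)$.

    \emph{Step 1: a circle of path spaces.}
    Let $\cM$ be the space of triples $(\gamma,\beta,s)\in P\times P\times[-1,1]$
    with $\gamma(1)=\beta(0)$ and $\beta(1)=f(\gamma(0))$, modulo
    \begin{equation*}
        (\gamma,\beta,1)\sim(f^{-1}\circ\beta,\gamma,-1).
    \end{equation*}
    It is a bundle over $\Gamma$.
    For $t>0$, define a compact subset $\cM^t$ by the following conditions:
    \begin{align*}
        \gamma\in P^t,&\quad f_s^{-1}\circ\beta\in P^\ell &&\text{if }s\geq0,\\
        \gamma\in P^{\rho},&\quad \beta\in P^{t+\ell-\rho},
        \quad\text{where }\rho:=(1+s)t-s\ell, &&\text{if }s\leq0.
    \end{align*}
    They agree at $s=0$ and at $s=\pm1$, and $\cM^t$ increases with $t$.

    Define $e:X\times\Gamma\to M$ by $e(\gamma,s)=\gamma(1+s)$ for $s\leq0$ and
    $e(\gamma,s)=f_s^{-1}(\gamma(1))$ for $s\geq0$.
    Let $\cE:=e^*\cT$, and let $\cE^t$ be its part over $X^t\times\Gamma$.
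    We define a map $J:\cE\to\cM$ over $\Gamma$.
    For $s\geq0$, put $J(\gamma,s,w):=(\gamma,f_s\circ\beta_w,s)$.
    For $s\leq0$, traverse $\gamma|_{[0,1+s]}$, $\beta_w$ and $\gamma|_{[1+s,1]}$
    in the respective times $(1+s)t$, $\ell$ and $-st$, cut this path at time
    $\rho$, and rescale the two pieces to $[0,1]$.
    The map $J$ is continuous and sends $\cE^t$ into $\cM^t$.
    It depends on $t$, but its homotopy class does not.

    \emph{Step 2: the map
    $p_!J^*:H^{i+2q}(\cM^t)\to H^i(X^t\times\Gamma)$ is injective for $i\geq4$.}
    Over a point $s\geq0$, this is the map of Proposition~\ref{prop:periodicity}
    for the metric and the bundle $\cT$ transported by $f_s$.
    Over $s\leq0$, the fiber of $\cM^t$ is a copy of $X^{t+\ell}$, and the map is
    the same as over $s=0$ by homotopy invariance.
    So $p_!J^*$ comes from a morphism of complexes of sheaves on $\Gamma$ which is
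    an isomorphism on stalks in degrees at least $2q+2$.
    Its homotopy fiber lives in degrees at most $2q+2$.
    As $\dim\Gamma=1$, that fiber has no hypercohomology above degree $2q+3$.

    \emph{Step 3: there is a class $\omega\in H^*(\cM)$ such that, on
    $X\times\Gamma$,}
    \begin{equation}\label{eq:omega}
        p_!J^*\omega=B_k\times1,\qquad
        p_!(\eta\smile J^*\omega)=B_{k+1}\times1+A_{k+2}\times\sigma .
    \end{equation}
    This statement involves no Lipschitz bound.
    If $(f_s)$ is replaced by $(f_{rs})$, $r\in[0,1]$, the spaces $X$, $\cE$, $\cM$
    form bundles over $[0,1]$, and all the maps vary continuously.
    We may therefore assume that $f_s=\id$, so that $X=\Lambda$.

    Define $R:\cM\to\Lambda$ by $R(\gamma,\beta,s):=\gamma*\beta$ for $s\leq0$, and
    by rotating this loop to $\theta\mapsto(\gamma*\beta)(\theta-s/2)$ for $s\geq0$.
    Put $\omega:=R^*B_{k+2}$.
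    Restricting to $s=0$ and using (\ref{eq:products}), we find
    \begin{equation*}
        p_!J^*\omega=B_k\times1+\omega'\times\sigma,\qquad
        p_!(\eta\smile J^*\omega)=B_{k+1}\times1+\omega''\times\sigma .
    \end{equation*}
    The degrees of $\omega'$ and $\omega''$ are $(k+1)q$ and $(k+2)q$, so they can
    be computed over $\Omega\times\Gamma$, where $\Omega=\Omega_{x,x}$.
    There, the base point of the loop $R\circ J$ is $x$ for all $s\leq0$.
    The part $s\geq0$ of $\cE$ is $\Omega\times\cT_x\times[0,1]$.
    On it the base point is $\beta_w(1-s)$, and $R\circ J$ is homotopic to the
    concatenation $j$.
    Hence $J^*R^*\mu$ is the extension by zero of the product of two classes:
    the pull-back of $A_1$ to $\cT_x$, and the generator of $H^1([0,1],\{0,1\})$.
    Since $B_{k+2}=\mu\smile A_{k+2}$, Lemma~\ref{lem:BS}(2) and (\ref{eq:cap})
    give
    \begin{align*}
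        \langle\omega',u^{k+1}\rangle
        &=\langle A_{k+2},u^{k+1}\cdot(u^2\frown A_1)\rangle=0,\\
        \langle\omega'',u^{k+2}\rangle
        &=\langle A_{k+2},u^{k+2}\cdot(u\frown A_1)\rangle=1 .
    \end{align*}
    This proves (\ref{eq:omega}).

    \emph{Step 4: conclusion.}
    Let $t:=b_k$.
    For $0<t'<t$, the class $B_k$ vanishes on $X^{t'}$.
    By (\ref{eq:omega}) and Step~2, $\omega$ vanishes on $\cM^{t'}$.

    We now run the proof of Proposition~\ref{prop:deformation} fiberwise on
    $\cM^t$.
    Replace $\gamma$ and $\beta$ by broken geodesics with $m$ sides each, using for
    $\beta$ the metric transported by $f_s$ when $s\geq0$.
    The gluing at $s=\pm1$ permutes the $2m$ inequalities.
    A stuck point corresponds to a ray of covectors $\xi\neq0$ with
    \begin{equation*}
        \hat f(\xi)=\hat\phi_{t+\ell}(\xi)\quad(s\leq0),\qquad
        \hat f(\xi)=\hat f_s\circ\hat\phi_\ell\circ\hat f_s^{-1}\circ
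        \hat\phi_t(\xi)\quad(s\geq0).
    \end{equation*}
    As $\hat\phi_\ell=\id$, both equations say that $\xi/\|\xi\|$ is a translated
    point with time-shift $t$.
    So the compact set $\Sigma\subset\cM^t$ of stuck points is finite over each
    $s$.
    By Lemma~\ref{lem:stuck}, a compact subset of $\cM^t\setminus\Sigma$ deforms
    into some $\cM^{t'}$, and $\omega$ vanishes on it.

    The compact set $J^{-1}(\Sigma)\subset\cE^t$ is also finite over each $s$, by
    Lemma~\ref{lem:BS}(2).
    The Leray spectral sequence shows that it has no cohomology in degrees at
    least $2$.
    Since $q\geq2$, the class $\eta$ vanishes near $J^{-1}(\Sigma)$, whereas
    $J^*\omega$ vanishes outside any open neighborhood of this set.
    Therefore $\eta\smile J^*\omega=0$ on $\cE^t$.
    By (\ref{eq:omega}), $A_{k+2}$ vanishes on $X^t$.
    Thus $b_k<a_{k+2}=a_k+\ell$.
\end{proof}

\subsection{Proof of the lower bounds}

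\begin{proof}[Proof of Theorem~\ref{thm:contact}(1)]
    We may assume that $\varphi$ has finitely many translated points.
    For large $k$, the numbers $a_k$ and $a_{k+1}$ are time-shifts.
    They differ modulo $\ell$ by Proposition~\ref{prop:strict}, so they belong to
    different translated points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffeo}]
    One has $\hat f(-\xi)=-\hat f(\xi)$ and
    $\hat\phi_{-t}(-\xi)=-\hat\phi_t(\xi)$.
    So the translated points of $f$ come in pairs $(x,\pm v)$ with opposite
    time-shifts.
    Suppose that there are fewer than four.
    Then there is exactly one pair, with time-shifts $\pm\tau+\ell\Z$.
    These two classes are distinct by Proposition~\ref{prop:strict}; in particular
    $\tau\notin\ell\Z$.

    For large $k$, the interval $(a_k,a_k+\ell)$ thus contains exactly one
    time-shift.
    By Propositions~\ref{prop:strict} and \ref{prop:bracket}, it contains both
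    $a_{k+1}$ and $b_k$.
    Taking $k=2m-1$, we get $a_{2m}=b_{2m-1}=:t$.
    The classes $A_{2m}$ and $B_{2m-1}$ have degrees $2mq$ and $2mq+1$.

    Consider the energy on the Hilbert manifold of $H^1$ paths with
    $\gamma(1)=f(\gamma(0))$.
    It satisfies the Palais-Smale condition \cite{Gro73}, and its critical points
    of energy $t^2$ correspond to the translated points with time-shift $t$
    \cite[\S2.1]{All22}.
    There is exactly one such critical point $\gamma$.
    Its critical groups are therefore non-zero in both degrees $2mq$ and $2mq+1$.
    By the shifting theorem (\cite{GM69}, see also \cite[\S I.5]{Cha93}), the
    critical groups of an isolated critical point lie in degrees from $\ind$ to
    $\ind+\nul$, and if one of these two extreme degrees occurs, no other does.
    Hence
    \begin{equation*}
        \ind(\gamma)<2mq,\qquad 2mq+1<\ind(\gamma)+\nul(\gamma).
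    \end{equation*}
    Let $j$ be the integer with $j\ell<t<(j+1)\ell$.
    The variations with fixed ends have codimension $n=q+1$, so (\ref{eq:index})
    gives
    \begin{equation*}
        \ind(\gamma)\geq2jq,\qquad\ind(\gamma)+\nul(\gamma)\leq2(j+1)q+1 .
    \end{equation*}
    It follows that $j<m<j+1$, which is impossible.
\end{proof}

\section{The round sphere}
\label{se:example}

Let $M=\sphere n\subset\R^{n+1}$ be the unit sphere, $n\geq3$, and let $V=SM$.

\subsection{The displacement function}
\label{se:displacement}

Let $f$ be a diffeomorphism and suppose that $f(x)\neq\pm x$.
A single great circle passes through $x$ and $f(x)$.
By the first variation formula, the fiber $S_xM$ contains two translated points if
$x$ is a critical point of the displacement $x\mapsto d(x,f(x))$, and none
otherwise.
Since $\phi_\pi$ is the lift of $-\id$, the maps $f$ and $-f$ have the same
translated points.

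For example, take $f(x)=\exp_x(\varepsilon e^{x_1}\nabla x_0)$ with
$\varepsilon>0$ small.
Its two fixed points do not have the eigenvalue $1$, so their fibers contain no
translated point.
Away from them, the displacement $\varepsilon e^{x_1}(1-x_0^2)^{1/2}$ is critical
only at the two points $x_1=\pm1$.
So $f$ has exactly four translated points, and Theorem~\ref{thm:diffeo} is sharp.

\subsection{A diffeomorphism with two special fibers}

We use the following charts.
Let $x_*$ lie on a great sphere $\sphere m\subset\sphere n$, and let $\iota$ be
the orthogonal involution with fixed set $\sphere m$ (so $\iota=\id$ if $m=n$).
Write nearby points as $(\cos|y|\cdot x',\ \sin|y|\cdot y/|y|)$, with
$x'\in\sphere m$ and $y\in\R^{n-m}$.
Normal coordinates $z_1,\ldots,z_m$ for $x'$, followed by $y$, give coordinates
$z\in\R^n$ centered at $x_*$.
We put $r:=|z|$.
The metric is the warped product $\cos^2|y|\,g_{\sphere m}+g_{\sphere{n-m}}$.
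The radially parallel frames of the two factors give an orthonormal frame, in which
a vector field becomes a map $U$ with values in $\R^n$.
Let $E_U(z):=\exp_z(U(z))$.
Its displacement is $|U|$, and $E_{(0,-2y)}=\iota$.
When $z$ and $U$ are small and $\ud U$ is bounded, $\ud E_U$ is close to
$I+\ud U$.

Call $U$ \emph{radial} if $U(0)=0$ and $\partial_r|U|^2>0$ for $z\neq0$.
In that case $E_U$ has no translated point over $z\neq0$.
Call a radial polynomial field $Y$ on $\R^m$ a \emph{model} if its last component
is a non-zero multiple of $z_m$ and its other components do not involve $z_m$.

\begin{prop}\label{prop:twofibers}
    There are disjoint balls $D_\pm$ around two points $x_\pm$, with charts as
    above and models $Y_\pm$, such that for each $\varepsilon\in(0,1]$ some
    diffeomorphism $f_\varepsilon$ isotopic to the identity has the following
    properties.
    \begin{enumerate}
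        \item All its translated points lie over $x_+$ or $x_-$.
        \item On $D_\pm$ one has $\pm f_\varepsilon=E_{(\varepsilon Y_\pm,-2y)}$.
    \end{enumerate}
\end{prop}

\begin{proof}
    Let $f$ be the Möbius map which, in stereographic coordinates, is the
    translation by $2e_1$.
    If $x$ has coordinate $w-e_1$, where $w=(w_1,w')\in\R^n$, then
    \begin{equation}\label{eq:chordal}
        |x-f(x)|^2=\frac{16}{(1+|w-e_1|^2)(1+|w+e_1|^2)}
        =\frac{16}{4+4|w'|^2+|w|^4}.
    \end{equation}
    The point $x_+$ at $w=\infty$ is the only fixed point.
    The point $x_-$ at $w=0$ is the only one sent to its antipode.
    The displacement has no other critical point.
    We modify $\pm f=E_U$ near $x_\pm$, keeping $U$ radial on the modified region.
    Each change is made through local diffeomorphisms of $\sphere n$, hence
    through diffeomorphisms.

    \emph{The point $x_+$.}
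    Take $m=n$.
    By (\ref{eq:chordal}), $U=U_0+O(r^3)$, where $U_0$ is homogeneous quadratic and
    $|U_0|$ is a positive multiple of $r^2$.
    By the Lefschetz-Hopf theorem, $U_0$ has degree $0$ if $n$ is odd and $2$ if
    $n$ is even.
    So does the model
    \begin{equation*}
        (z_1^2,z_2,\ldots,z_n)\quad(n\text{ odd}),\qquad
        (z_1^2-z_2^2,2z_1z_2,z_3,\ldots,z_n)\quad(n\text{ even}).
    \end{equation*}
    Hence some field on the unit ball vanishes only at $0$, equals this model for
    $r\leq1/4$, and equals $U_0$ for $r\geq1/2$.
    Multiply it by $e^{-K\chi(r)}$, where $\chi$ is non-increasing, constant near
    $0$, zero for $r\geq3/4$, and has negative derivative on $[1/4,1/2]$.
    For large $K$ the result $\bar U$ is radial.
    Replace $U$ by $\delta^2\bar U(z/\delta)$ for $r\leq3\delta/4$, and interpolate
    with a cut-off function of $r/\delta$ on $3\delta/4\leq r\leq\delta$.
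    Since $\delta^{-2}U(\delta z)\to U_0$ in $C^1$, the new field is radial on this
    ball for small $\delta$, and its derivative is $O(\delta)$.
    Near $0$ it is a model whose derivative at $0$ is as small as we like.

    \emph{The point $x_-$.}
    Take $m=3$, with the $z_1$-axis along the invariant great circle $\{w'=0\}$,
    and write $z=(z_1,z')$.
    At $x_-$ the map $f$ has conformal factor $1$, and it agrees to first order
    with the rotation by $\pi$ in the plane of this circle.
    So $\ud(-f)=\operatorname{diag}(1,-1,\ldots,-1)$ there.
    Moreover $f$ commutes with the reflections $z_i\mapsto-z_i$, $i\geq2$.
    Hence the field of $-f$ has the form
    \begin{equation}\label{eq:form}
        U=(U_1,U')=\big(Q(z)+O(r^3),\ (L+O(r))z'\big),
    \end{equation}
    where $L=-2I$ and $Q$ is a quadratic form.
    By (\ref{eq:chordal}), $Q(e_1)\neq0$, and we orient the axis so that
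    $Q(e_1)>0$.

    For $\delta>0$, join $U$ to $(\delta z_1^2,\delta z_2,\delta z_3,-2y)$ by a
    smooth path $(U^s)_{s\in[0,1]}$ of fields of the form (\ref{eq:form}), with
    $Q(e_1)>0$ and with $L$ and $I+L$ invertible throughout.
    This is possible: on the $(z_2,z_3)$-plane, let $L$ go from $-2$ to $\delta$
    through complex numbers other than $0$ and $-1$.
    For small $r$, uniformly in $s$, the function $|U^s|^2$ is comparable to
    $r^4+|z'|^2$, and
    \begin{gather*}
        r\partial_r|U^s|^2=4(U^s_1)^2+2|U^{s\prime}|^2+O(r^5+r|z'|^2)\geq|U^s|^2,\\
        \big|\partial_s|U^s|^2\big|\leq C|U^s|^2 .
    \end{gather*}
    Choose a function $s(r)$ with values in $[0,1]$, equal to $1$ near $0$ and to
    $0$ for $r\geq r_0$, with $r_0$ and $\sup|rs'(r)|$ small.
    The field $U^{s(r)}(z)$ is then radial.
    Its derivative is close to $\ud U^s(0)=\operatorname{diag}(0,L)$, so it
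    defines a local diffeomorphism.
    The same holds with $\tau s(r)$ in place of $s(r)$, for $\tau\in[0,1]$.

    \emph{The parameter $\varepsilon$.}
    We now have $\pm f=E_{(Y_\pm,-2y)}$ on a ball $r\leq r_1$ around each of
    $x_\pm$, with $\sup|\ud Y_\pm|$ as small as we like.
    Fix a non-decreasing function $\chi$ equal to $0$ on $[0,1/2]$ and to $1$ near
    $1$.
    Multiply $Y_\pm$ by $\varepsilon+(1-\varepsilon)\chi(r/r_1)$.
    The whole field stays radial.
    The derivative of its first block stays small, uniformly in $\varepsilon$.
    This defines $f_\varepsilon$, with $D_\pm=\{r<r_1/2\}$.
\end{proof}

\subsection{Merging critical points}

Let $Y$ be a model on $\R^m$.
Its contact Hamiltonian is $S(z,v):=\langle Y(z),v\rangle$, a function on
$N:=\R^m\times\sphere{m-1}$.

\begin{lem}\label{lem:merge}
    The function $S$ has no critical point with $z\neq0$.
    It can be modified in an arbitrarily small neighborhood of
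    $\{0\}\times\sphere{m-1}$ into a smooth function $S'$ with exactly one critical
    point.
\end{lem}

\begin{proof}
    If $z\neq0$ and $\partial_vS=0$, then $v=\pm Y/|Y|$ and
    $\partial_rS=\pm\partial_r|Y|\neq0$.
    Also $\partial_{z_m}S$ is a non-zero multiple of $v_m$.
    So all critical points lie in the closed disc
    \begin{equation*}
        D:=\{z=0,\ v_m\leq0\},
    \end{equation*}
    on which $S$ vanishes.
    The function $\varrho:=(|z|^2+v_m^2)^{1/2}+v_m$ is semi-algebraic and vanishes
    on $D$.
    It is smooth and positive off $D$, and the sets $\{\varrho\leq\delta\}$ are
    compact neighborhoods shrinking to $D$.

    For small $\delta$, there is no point with $0<\varrho\leq\delta$ at which
    $S\neq0$ and $\ud(S^2)$ is a non-positive multiple of $\ud\varrho$.
    Otherwise the curve selection lemma \cite[\S3]{Mil68} gives an analytic arc of
    such points issuing from $D$.
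    Both $S^2$ and $\varrho$ tend to $0$ at its origin, so both have positive
    derivative along it near the origin, a contradiction.

    Let $\lambda$ be a smooth, positive, non-decreasing function on $(0,\infty)$,
    equal to $1$ on $[\delta,\infty)$.
    Then $\lambda(\varrho)S$ has no critical point in $N\setminus D$.
    Indeed, its differential is
    $\lambda(\varrho)\,\ud S+\lambda'(\varrho)S\,\ud\varrho$.
    This is a positive multiple of $\ud S$ where $S=0$ or $\varrho\geq\delta$, and
    it is non-zero elsewhere by the previous paragraph.

    Pick $p_0\in D$.
    As $D$ is a smoothly embedded disc, there is a diffeomorphism
    $\Psi:N\setminus\{p_0\}\to N\setminus D$ which is the identity outside a small
    neighborhood of $D$, and such that $\Psi(p)$ tends to $D$ as $p\to p_0$.
    Take $\lambda=\sum_{i\geq1}\varepsilon_i\lambda_i$, where $\lambda_i$ is smooth
    and non-decreasing, equal to $0$ below $2^{-i}\delta$ and to $1$ above
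    $2^{1-i}\delta$.
    Each function $(\lambda_i(\varrho)S)\circ\Psi$ vanishes near $p_0$, so it
    extends smoothly to $N$.
    Choose $\varepsilon_i>0$ with sum $1$, decreasing so fast that
    $S':=\sum_i\varepsilon_i(\lambda_i(\varrho)S)\circ\Psi$ converges in $C^\infty$.
    Then $S'$ is flat at $p_0$ and has no other critical point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:contact}(2)}

We recall the local description of translated points from \cite{San13}.
A contactomorphism $\psi$ with $\psi^*\alpha=e^g\alpha$ has the Legendrian graph
$\{(p,\psi(p),g(p))\}$ in $(V\times V\times\R,\ \alpha_2-e^\theta\alpha_1)$.
The Reeb flow of this form is $\id\times\phi_t\times\id$.
A neighborhood of the graph of the identity is strictly contactomorphic to a
neighborhood of the zero section in $J^1V$.
The identification can be chosen equivariant under $\tilde\iota$, since this
involution preserves $\alpha$.
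So a $C^2$-small function $h$ defines a contactomorphism $\psi_h$ with graph
$j^1h$, which commutes with $\tilde\iota$ when $h$ is invariant.
The translated points of $\psi_h$ with small time-shift are the critical points of
$h$.
All of this is local on $V$.

Take $f_\varepsilon$ from Proposition~\ref{prop:twofibers}.
We work over one of the two balls, which we call $B$ and may shrink in advance.
Over $D_-$ we compose with $\phi_\pi$, which does not change the translated points.
The map $\iota\circ E_{(\varepsilon Y,-2y)}$ commutes with $\iota$, depends smoothly
on $\varepsilon$, and is the identity for $\varepsilon=0$.
So, for small $\varepsilon$, the lift of $\pm f_\varepsilon$ over $B$ is
$\tilde\iota\circ\psi_{h_\varepsilon}$, where $h_\varepsilon$ is invariant.
On the fixed set $V_0=S\sphere m$ of $\tilde\iota$,
\begin{equation*}
    h_\varepsilon|_{V_0}=\varepsilon S+O(\varepsilon^2)\quad\text{in }C^\infty,
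\end{equation*}
because the derivative in $\varepsilon$ at $0$ is the contact Hamiltonian.

Let $S'$ be given by Lemma~\ref{lem:merge}, equal to $S$ outside the fibers over
$\frac15B$.
Extend it to an invariant function $h'$ over $B$.
Let $\chi$ be an invariant cut-off function, equal to $1$ over $\frac14B$ and
supported over $\frac13B$.
Put
\begin{equation*}
    k_\varepsilon:=h_\varepsilon+\chi\cdot(\varepsilon h'-h_\varepsilon).
\end{equation*}
On $V_0$, this function equals $\varepsilon S'$ over $\frac14B$, and equals
$\varepsilon S+O(\varepsilon^2)$ elsewhere.
So for small $\varepsilon$ its restriction to $V_0$ has exactly one critical point.
Replace $\tilde\iota\circ\psi_{h_\varepsilon}$ by
$\tilde\iota\circ\psi_{k_\varepsilon}$.
The two maps agree outside the fibers over $\frac12B$.
Linear interpolation from $h_\varepsilon$ to $k_\varepsilon$ gives a path of local
contactomorphisms of the closed manifold $V$, starting at a contactomorphism.
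Hence the new map lies in $\contoc(V)$.

Let $p$ be a translated point of the new map over $\frac12B$.
Its base point moves by little, so it has a small time-shift $t$.
The map $G:=\hat\phi_{-t}\circ\hat\psi_{k_\varepsilon}$ commutes with $\hat\iota$
and satisfies $G(p)=\hat\iota(p)$.
Thus $G$ exchanges $p$ and $\hat\iota(p)$.
If $B$ and $\varepsilon$ are small, then $G-\id$ is $C^1$-small in the cotangent
chart, on the covectors of norm between $1/2$ and $2$.
In particular $p$ and $\hat\iota(p)$ are close, and
\begin{equation*}
    2|p-\hat\iota(p)|=|(G-\id)(p)-(G-\id)(\hat\iota(p))|\leq|p-\hat\iota(p)| .
\end{equation*}
So $p\in V_0$.
On $V_0$, the translated points of $\tilde\iota\circ\psi_{k_\varepsilon}$ are those
of $\psi_{k_\varepsilon}$, that is, the critical points of $k_\varepsilon$ lying in
$V_0$.
By invariance, these are the critical points of $k_\varepsilon|_{V_0}$, and there is
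exactly one.

We make this modification over both balls.
Elsewhere the map is still $\tilde f_\varepsilon$, which has no translated point
there.
The resulting $\varphi\in\contoc(V)$ has exactly two translated points, with
time-shifts $0$ and $\pi$ modulo $2\pi$.
\qed

\begin{thebibliography}{99}

\bibitem{AM13}
P.~Albers and W.~J. Merry, \emph{Translated points and Rabinowitz Floer homology},
J. Fixed Point Theory Appl. \textbf{13} (2013), 201--214.

\bibitem{All22}
S.~Allais, \emph{Morse estimates for translated points on unit tangent bundles},
arXiv:2205.13946.

\bibitem{AllLens}
S.~Allais, \emph{On the minimal number of translated points in contact lens
spaces}, arXiv:2103.16260.

\bibitem{Bes78}
A.~L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{Can}
D.~Cant, \emph{Contactomorphisms of the sphere without translated points},
arXiv:2210.11002.

\bibitem{Cha93}
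K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution
problems}, Birkhäuser, 1993.

\bibitem{CS99}
M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{GZ26}
F.~Gironella and S.~Zhang, \emph{On leafwise intersections of regular coisotropic
submanifolds}, arXiv:2612.33412.

\bibitem{GH09}
M.~Goresky and N.~Hingston, \emph{Loop products and closed geodesics},
Duke Math. J. \textbf{150} (2009), 117--209.

\bibitem{GM69}
D.~Gromoll and W.~Meyer, \emph{On differentiable functions with isolated critical
points}, Topology \textbf{8} (1969), 361--369.

\bibitem{Gro73}
K.~Grove, \emph{Condition (C) for the energy integral on certain path spaces and
applications to the theory of geodesics}, J. Differential Geom. \textbf{8} (1973),
207--223.

\bibitem{GKS12}
S.~Guillermou, M.~Kashiwara, and P.~Schapira, \emph{Sheaf quantization of
Hamiltonian isotopies and applications to nondisplaceability problems},
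Duke Math. J. \textbf{161} (2012), 201--245.

\bibitem{HS}
J.~Hedicke and E.~Shelukhin, \emph{Non-orderability and the contact Hofer norm},
arXiv:2411.19887.

\bibitem{Mil63}
J.~Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem{Mil68}
J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University
Press, 1968.

\bibitem{Ono02}
K.~Ono, \emph{Space of geodesics on Zoll three-spheres}, Adv. Stud. Pure Math.
\textbf{34} (2002), doi:10.2969/aspm/03410237.

\bibitem{OAI26}
OpenAI, \emph{Three fixed points on the symplectic quadric threefold}, preprint,
September 2026, github.com/openai/math.

\bibitem{San13}
S.~Sandon, \emph{A Morse estimate for translated points of contactomorphisms of
spheres and projective spaces}, Geom. Dedicata \textbf{165} (2013), 95--110.

\bibitem{She22}
E.~Shelukhin, \emph{Symplectic cohomology and a conjecture of Viterbo},
Geom. Funct. Anal. \textbf{32} (2022), 1514--1543.

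\bibitem{Tak68}
F.~Takens, \emph{The minimal number of critical points of a function on a compact
manifold and the Lusternik-Schnirelman category}, Invent. Math. \textbf{6} (1968),
197--244.

\bibitem{Zil77}
W.~Ziller, \emph{The free loop space of globally symmetric spaces}, Invent. Math.
\textbf{41} (1977), 1--22.

\end{thebibliography}
\end{document}
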